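\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tord}{tord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Lipschitz contact equivalence in $\R^4$]{Lipschitz contact equivalence of function germs in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify continuous function germs in $\R^n$, $n\le4$, definable in a polynomially bounded o-minimal structure, up to definable Lipschitz contact equivalence. With each arc we associate $n-1$ exponents, called its widths. Two germs are equivalent if and only if some definable homeomorphism, not assumed to be Lipschitz, preserves the sign, the order and the widths on every arc. This gives the ambient Lipschitz classification of all closed definable germs in $\R^4$, and in particular of surface germs. For semialgebraic germs, an algorithm reduces the classification to the topological classification of finite systems of polyhedra in the $3$-sphere. The criterion fails in high dimensions.
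\end{abstract}

\maketitle

\section{Introduction}

The Lipschitz classification of real singularities is tame. A semialgebraic family contains finitely many Lipschitz types of set germs \cite{Mo,Pa,V1}, and the polynomials of a given degree form finitely many Lipschitz contact classes \cite{BCFR,RV}. These theorems do not say when two given germs are equivalent. For functions of two variables the answer was found by Birbrair, Fernandes, Gabrielov and Grandjean \cite{BFGG}. Their invariant, the pizza, records the sign and the order of the function along each arc, together with one more exponent, the width.

In $\R^4$ the same question contains the ambient classification of surface germs, which Birbrair and Gabrielov call Lipschitz knot theory \cite{BG2}. For surfaces in $\R^n$ with $n\ge5$, ambient equivalence reduces to outer equivalence \cite{BFJ}, and normally embedded surfaces in $\R^3$ are treated in \cite{BM}. In $\R^4$, the topology and the outer metric do not determine the ambient type \cite{BG1}. All of knot theory appears among germs for which both are fixed \cite{BBG}, and even among normally embedded H\"older triangles \cite{BDMS}; see also the survey \cite{BG3}. We know of no earlier complete classification in $\R^4$, even for normally embedded surfaces.

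This paper classifies all definable continuous function germs in $\R^n$ for $n\le4$, with no condition on their singularities. The $j$-th width of an arc is the exponent of the largest scale at which the function is, near that arc, Lipschitz trivial in $j$ directions. Theorem \ref{main} says that these exponents and the order are the only metric information needed: once they are matched by a homeomorphism, the germs are Lipschitz contact equivalent. Theorem \ref{algorithm} reduces the comparison to finitely many questions about polyhedra in $S^3$. Such questions cannot be avoided, since they already arise for cones. Example \ref{high} shows that some bound on $n$ is necessary. We do not know whether $n=4$ is the last dimension in which the theorem holds. As in \cite{BFGG}, all equivalences are definable.

The proof starts from the Preparation Theorem of van den Dries and Speissegger \cite{DS}, and from Valette's regular vector theorem and his method of trivializing between Lipschitz graphs \cite{V1,V3}. The passage to the link also follows Valette \cite{V2}. Our widths are a bi-Lipschitz analogue of the triviality dimensions of Halupczok \cite{H} and Bradley-Williams and Halupczok \cite{BWH}, which concern the finer relation of risometry. We cut the link into spherical shells, tubes, slabs and thick parts, in the spirit of \cite{BNP}, and improve the homeomorphism on each. The main difficulty is in the tubes, which carry braiding at many scales. We remove it by pinching each tube until its length at every point is comparable to its width there.

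\section{Basic definitions}

We fix a polynomially bounded o-minimal structure on the real field, with field of exponents $\F$. Sets and maps are definable unless stated otherwise. An arc $\gamma$ at the origin of $\R^n$ is parameterized so that $|\gamma(t)|=t$. The order $\ord_\gamma f\in\F\cup\{\infty\}$ is the leading exponent of $f(\gamma(t))$. We write $\tord(\gamma,\gamma')$ for the order of $|\gamma(t)-\gamma'(t)|$, and $\tord(\gamma,X)$ for the order of $\dist(\gamma(t),X)$.

\begin{definition}
Two tuples $f=(f_1,\dots,f_k)$ and $g=(g_1,\dots,g_k)$ of continuous function germs at $0\in\R^n$ are \emph{Lipschitz contact equivalent} if there is a definable bi-Lipschitz homeomorphism germ $\Phi$ of $(\R^n,0)$ such that $g_i\circ\Phi=u_if_i$, where each $u_i$ lies between two positive constants.
\end{definition}

For single Lipschitz functions, the usual definition says that $f$ is equivalent in this sense to $g$ or to $-g$ \cite{BCFR}. Two closed set germs are definably ambient Lipschitz equivalent if and only if their distance functions are Lipschitz contact equivalent.

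\begin{definition}
Let $\gamma$ be an arc, $1\le j\le n-1$, and $\beta\in\F$, $\beta\ge1$. We call $f$ \emph{$j$-trivial at $(\gamma,\beta)$} if, for some $\delta>0$, there is a definable family of uniformly bi-Lipschitz embeddings
$$e_t\colon[-\delta t^\beta,\delta t^\beta]^{n-1}\to\{|x|=t\},\qquad e_t(0)=\gamma(t),$$
such that each $f_i\circ e_t$ is independent of the first $j$ coordinates, up to a factor between two positive constants. The \emph{$j$-th width} $\mu_j(\gamma)$ is the infimum of such $\beta$, or $\infty$ if there is none.
\end{definition}

For $n=2$, this is a two-sided version of the width of \cite{BFGG}.

\begin{definition}
The \emph{pizza} of $f$ is the function $\Pi_f$ which assigns to an arc the signs and orders of the $f_i$ on it and its widths $\mu_1\le\dots\le\mu_{n-1}$. The pizzas of $f$ and $g$ are \emph{equivalent} if there is a definable homeomorphism germ $h$, with $|h(x)|=|x|$, such that $\Pi_g(h\circ\gamma)=\Pi_f(\gamma)$ for every arc $\gamma$.
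\end{definition}

Let $K_0$ be the field of germs at $0^+$ of definable functions of $t$, and let $K$ be a $(2^{\aleph_0})^+$-saturated elementary extension of $K_0$. Let $\OO$ be the convex hull of $\R$ in $K$, and $v\colon K\to\Gamma\cup\{\infty\}$ its valuation. We write $a\lesssim b$, $a\approx b$ and $a\ll b$ for $v(a)\ge v(b)$, $v(a)=v(b)$ and $v(a)>v(b)$. Objects defined over $\R$ are called \emph{real}, and are identified with their extensions to $K$. Lipschitz constants are always real, and \emph{small} means positive, real and sufficiently small.

Call a property \emph{persistent} if it is a disjunction of at most $2^{\aleph_0}$ first-order conditions. Saturation gives the following principle.

\smallskip
\noindent(C) \emph{If a persistent property holds on the intersection of definable sets $A_1\supset A_2\supset\cdots$, then finitely many of its defining conditions cover some $A_i$.}
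\smallskip

For instance, the existence of a definable bi-Lipschitz map between members of two definable families is persistent. Then (C) and definable choice give a definable family of such maps with a uniform constant.

A set definable in the valued field $(K,\OO)$ is called \emph{constructible}. We use the following facts from \cite{DL,D}. The extension $K_0\subset K$ is elementary for valued fields. Constructible subsets of $K$ are finite unions of convex sets. Constructible subsets of $\Gamma^N$ are semilinear over $\F$. Standard parts of definable sets are real definable sets. By the second fact, ``for all small $\delta$'' is a constructible quantifier.

The \emph{color} of $a\in K$ is the pair formed by its sign and $v(a)$. A \emph{coloring} of a definable set assigns to each point the colors of finitely many definable functions. It is \emph{continuous}, or \emph{positive}, if these functions are. An \emph{equivalence} is a color-preserving bi-Lipschitz homeomorphism. An isotopy is a definable continuous family of homeomorphisms $h_\tau$, $0\le\tau\le1$. It is a \emph{Lipschitz isotopy} if $(x,\tau)\mapsto(h_\tau(x),\tau)$ is an equivalence. In a product, a factor on which no coloring is specified has constant color.

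\begin{definition}
Let $X$ be a colored Lipschitz manifold of dimension $m$, let $x\in X$ and $r>0$. The \emph{germ at $(x,r)$} is represented by the balls $B(x,\delta r)$, $\delta$ small, with base point $x$. We denote by $d(x,r)$ the largest $j$ such that this germ is equivalent to the germ at $(0,r)$ of $K^j\times G$, where $G$ is a colored copy of $K^{m-j}$.
\end{definition}

The number $d(x,r)$ does not change when $x$ moves by a distance $\ll r$. A boundary is \emph{collared} if it has a neighborhood equivalent to $\partial X\times[0,1]$. In that case we define $d$ near $\partial X$ by attaching an outer collar.

\begin{definition}
A \emph{marking} of a colored unit sphere or disc is a function
$$\rho(x)=\min_{0\le i\le l}2^i\max(|x-p_i|,a_i),\qquad 0\le a_i\le1,$$
such that $d(x,\rho(x))\ge1$ whenever $\rho(x)>0$. It is \emph{canonical} if, for $r\lesssim1$, we have $d(x,r)\ge1$ exactly when $r\lesssim\rho(x)$. A manifold with $d(x,1)\ge1$ everywhere is considered marked by $\rho=1$.

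A \emph{weak equivalence} of marked manifolds is a definable homeomorphism preserving the colors, $v(\rho)$, and $d(x,r)$ for $r\lesssim\rho(x)$. A \emph{weak isotopy} is an isotopy through weak equivalences.
\end{definition}

The factors $2^i$ ensure that the level $\rho=s$ is a disjoint union of round spheres when $v(s)$ is outside a finite set.

\section{Main theorem}

\begin{theorem}\label{main}
Let $2\le n\le4$. The widths of a tuple of definable continuous function germs in $\R^n$ belong to $\F\cup\{\infty\}$. Two such tuples are Lipschitz contact equivalent if and only if their pizzas are equivalent.
\end{theorem}

\begin{corollary}\label{surfaces}
For a closed definable surface germ $X\subset\R^4$, the first width of $\dist(\cdot,X)$ has the form
$$\mu_1(\gamma)=\max_i\min(\tord(\gamma,\gamma_i),\alpha_i)$$
for finitely many arcs $\gamma_i$ and exponents $\alpha_i\in\F\cup\{\infty\}$. Two such surfaces are definably ambient Lipschitz equivalent if and only if there is a definable homeomorphism germ of $\R^4$ preserving the distance to the origin, the order of tangency of each arc with the surface, and $\mu_1$.
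\end{corollary}

\begin{theorem}\label{algorithm}
For semialgebraic germs with real algebraic coefficients, Lipschitz contact equivalence is decidable when $n\le3$. For $n=4$ it is Turing equivalent to the following problem: given two finite tuples of subpolyhedra of $S^3$, decide whether a PL homeomorphism of $S^3$ takes one to the other.
\end{theorem}

We do not address this last problem; see \cite{Ba} for surfaces of genus two. The theorems rest on two propositions.

\begin{proposition}\label{H}
Let $1\le m\le3$, and let $h$ be a weak equivalence between two copies of $S^m$ with continuous colorings and markings. Then there is an equivalence between them preserving $v(\rho)$. For $m\le2$ it can be chosen weakly isotopic to $h$, and the same holds for discs with collared boundary on which $\rho\approx1$.
\end{proposition}

\begin{proposition}\label{Dm}
Let $m\le3$. In definable families of continuous colorings, equivalence of colored $m$-spheres and equivalence of $m$-dimensional germs are constructible relations. The function $d$ is constructible, and canonical markings exist.
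\end{proposition}

They are proved together by induction on $m$, the case $m=0$ being trivial. Section \ref{sec:prep} is independent of both. Sections \ref{sec:slabs} and \ref{sec:tubes} prove Proposition \ref{H} from the two propositions in lower dimensions. Section \ref{sec:finite} then proves Proposition \ref{Dm}.

\begin{proof}[Proof of Theorem \ref{main}]
Call the sphere $S^{n-1}\subset K^n$, colored by the functions $f_i(tx)$, the \emph{link} of $f$. Arcs correspond to its $K_0$-points, and $f$ is $j$-trivial at $(\gamma,\beta)$ if and only if $d(\gamma(t)/t,t^{\beta-1})\ge j$. Since $d$ is constructible over $K_0$, the widths lie in $\F\cup\{\infty\}$.

An equivalence of pizzas gives a homeomorphism of links which preserves colors and $d$ over $K_0$, and therefore over $K$. It is a weak equivalence for the canonical markings. Proposition \ref{H} gives an equivalence of links, which we may choose over $K_0$. This is a real definable family of uniformly bi-Lipschitz maps $h_t$ of the unit sphere. By Lemma \ref{speed}, $t\,\partial_th_t$ and $t\,\partial_th_t^{-1}$ are bounded for small $t$. Hence $tx\mapsto t\,h_t(x)$ is a Lipschitz contact equivalence.

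Conversely, let $\Phi$ be a Lipschitz contact equivalence. Lemma \ref{slide}, applied to $|x|$ and $|\Phi(x)|$, gives an equivalence of the two colored spheres of some infinitesimal radius. All positive infinitesimals have the same type over $\R$, so the links are equivalent. The resulting map $tx\mapsto t\,h_t(x)$ preserves the pizzas.
\end{proof}

\begin{proof}[Proof of Corollary \ref{surfaces}]
The formula expresses the existence of a canonical marking over $K_0$. If $\beta\ge\tord(\gamma,X)$, the coloring is constant near $\gamma$ at the scale $t^\beta$. Otherwise the germ at this scale meets the link of $X$, which is a curve, so it is not $2$-trivial. Thus $\mu_2=\mu_3=\tord(\cdot,X)$, and Theorem \ref{main} applies.
\end{proof}

\section{Preparation and sliding}\label{sec:prep}

We use two known results, which hold over $K$ by transfer. By the Preparation Theorem \cite{DS}, a definable function can be written on each cell of a finite decomposition as $|y-\theta(x')|^\alpha a(x')u(x',y)$, with $\alpha\in\F$, $\theta$ and $a$ definable, and $1/2<u<2$. By Valette's theorem \cite{V3}, for a definable family of nowhere dense sets $W_s\subset K^N$ there is a definable family of uniformly bi-Lipschitz homeomorphisms $H_s$ of $K^N$ such that $H_s^{-1}(W_s)$ lies in the graphs of finitely many definable, uniformly Lipschitz functions $\xi_{1,s}\le\dots\le\xi_{l,s}$ on $K^{N-1}$.

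\begin{lemma}\label{speed}
Let $G_s$ be a definable one-parameter family of uniformly Lipschitz functions from a real box to $\OO$. There are finitely many definable functions $\varphi_i(s)$ with values in $\OO$ such that
$$|\partial_sG|\le\textstyle\sum_i|\varphi_i'(s)|$$
off finitely many values of $s$. In particular, for $s>0$ we have $|s\,\partial_sG|\le\omega(s)$, where $\omega$ is definable, tends to $0$ with $s$, and is infinitesimal for $v(s)$ outside a finite set.
\end{lemma}

\begin{proof}
Off finitely many $s$, the function $G$ is continuous, and it is $C^1$ near $(s,x)$ for a dense set of $x$. Let $M(s)$ be the supremum of $|\partial_sG|$ over these $x$. Given $\Lambda>0$ in $K$, choose such a point $x(s)$ definably with $|\partial_sG|\ge\min(M/2,\Lambda)$. By the chain rule,
$$\min(M(s)/2,\Lambda)\le\Bigl|\frac{d}{ds}G_s(x(s))\Bigr|+C|x'(s)|.$$
The variations of $G_s(x(s))$ and $x(s)$ are bounded independently of $\Lambda$. So $M$ is finite off finitely many points, and we may omit $\Lambda$. This proves the first assertion.

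If $\varphi$ takes values in $\OO$, then $|s\varphi'(s)|$ cannot exceed a positive real number on an interval $[a,a']$ with $a\ll a'$. By preparation, $s\varphi'(s)$ is piecewise comparable to a monomial for $v(s)$ outside a finite set. Hence it is infinitesimal for $v(s)$ outside a finite set. It tends to $0$ with $s$, as for bounded definable functions over $\R$.
\end{proof}

\begin{lemma}\label{normal}
Let $\chi_s$ be a definable family of colorings of $K^N$. There are $H_s$ and $\xi_{j,s}$ as above, and a definable family of colorings $\chi'_s$ of $K^{N-1}$, such that $\chi_s(H_s(x',y))$ is a function, independent of $s$, of $\chi'_s(x')$ and of the colors of the numbers $y-\xi_{j,s}(x')$.
\end{lemma}

\begin{proof}
Prepare the functions defining $\chi_s$ with respect to each of the $N$ coordinates. Let $W_s$ be a closed nowhere dense set containing the boundaries of the cells and the graphs of all the functions $\theta$. Moving parallel to the axes, we see that $\chi_s$ is constant on $B(x,\delta\dist(x,W_s))$ for small $\delta$.

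Apply Valette's theorem and use $H_s$ as coordinates. Fix $x'$, and let $z>0$ be at most half the distance from $\xi_j(x')$ to the next graph on a given side. Then the color at $(x',\xi_j(x')\pm z)$ depends only on $v(z)$. Prepare the functions once more, with respect to $z$. Include in $\chi'_s$ the indicator functions of the base cells, the endpoints of the $z$-intervals, and the new functions $\theta$ and $a$. Replacing $z$ by $z/C$ with $C$ real and large does not change the color, and makes $z$ less than half of each endpoint and each $|\theta|$ of the same valuation. The prepared form then determines the color from $v(z)$ and $\chi'_s(x')$. Finally, include in $\chi'_s$ the restrictions of $\chi_s$ to the graphs.
\end{proof}

\begin{proposition}\label{triv}
Let $\chi_s$, $s\in K^a$, be a definable family of colorings of $K^N$.
\begin{itemize}
\item[(a)] There are a coloring $c$ of $K^a$ and a definable family of maps $e_{s,s'}$ such that $e_{s,s'}$ is an equivalence from $\chi_s$ to $\chi_{s'}$ whenever $c(s)=c(s')$.
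\item[(b)] Let $a=1$ and let $R$ be real. For positive $s\approx s'$ with valuation outside a finite set, we have $c(s)=c(s')$ and $|s'\partial_{s'}e_{s,s'}(x)|\lesssim\omega(s')$ for $|x|\le R$, with $\omega$ as in Lemma \ref{speed}.
\item[(c)] There is a definable family of nonempty finite sets $P_s$ such that $d(x,\dist(x,P_s))\ge1$ for $x\notin P_s$.
\item[(d)] Fix $s$ and $R\in K$. There are a box $B$ with integer vertices and a map $\Psi\colon K^N\to K^N$, uniformly approximable by definable homeomorphisms, such that $|\Psi|>R$ off the interior of $B$, and $\chi_s(\Psi(u))$ for $u\in B$ depends only on the colors of the numbers $u_i-j$, $j\in\mathbb Z$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $N$, the case $N=0$ being immediate. Apply Lemma \ref{normal} with $H_s(0)=0$, and add all differences $\xi_i-\xi_j$ to $\chi'_s$.

(a) Lift the equivalence of $\chi'_s$ with $\chi'_{s'}$ by the map which matches corresponding graphs, is affine in $y$ between them, and is a translation in $y$ beyond them. Corresponding differences $\xi_{j+1}-\xi_j$ are comparable and Lipschitz, so the lift is bi-Lipschitz. It preserves the colors of the $y-\xi_j$.

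(b) Along a trajectory $s'\mapsto e_{s,s'}(x)$, the coordinate $y$ is a fixed convex combination of two of the $\xi_{j,s'}(x'(s'))$, or one of them plus a constant. Apply the induction hypothesis to $x'(s')$, and Lemma \ref{speed} to the families $\xi_{j,s}$ and $H_s$.

(c) Let $P'$ be the set for $\chi'_s$, and let $P$ consist of the points of the graphs over $P'$. Put $r=\dist((x',y),P)$. If $\dist(x',P')\ll r$, then the point is at distance $\gtrsim r$ from the graphs, and the germ is independent of $y$. Otherwise $\chi'_s$ has a product structure at $(x',r)$, which lifts as in (a).

(d) Add two constant functions, large of either sign, to the $\xi_j$ and reorder. Over the point $\Psi'(u')$ given by induction, let $y$ be the piecewise affine function of $u_N$ equal to $\xi_j$ at $u_N=j$, with slope $1$ at infinity. Replacing $\xi_j$ by $\xi_j+j\eta$, and $\Psi'$ by a nearby homeomorphism, gives the approximations.
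\end{proof}

A \emph{gap} is an interval $[a,a']\subset K_{>0}$ with $a\approx a'$. Every small number lies outside a given finite union of gaps.

\begin{lemma}[Sliding]\label{slide}
Let $Z$ be a closed bounded colored set, and let $r,r'\ge0$ be continuous functions on $Z$ with $r\approx r'$. For $s>0$ outside finitely many gaps, the set $\{s/2\le r\le2s\}$ is a colored product over $r$. Moreover, there is a color-preserving isotopy $k_\tau$ of $Z$, depending definably on $s$, such that:
\begin{itemize}
\item[(i)] $k_0=\id$, and $k_\tau$ is supported in $\{s/C\le r\le Cs\}$ for a real $C$;
\item[(ii)] $r'\circ k_1=r$ on $\{s/2\le r\le2s\}$, and $r'\circ k_1-s$ has the sign of $r-s$;
\item[(iii)] $k_\tau$ fixes the points where $r=r'$, and its displacement tends to $0$ with $s$.
\end{itemize}
The product structure and the isotopy can be chosen Lipschitz in two cases:
\begin{itemize}
\item[($\alpha$)] $r'$ is Lipschitz, and $r$ is the distance to a point or a marking;
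\item[($\beta$)] $Z\subset\OO^N$, $s$ is small, and $r,r'$ are Lipschitz on $\{r\ge\delta\}$ for each small $\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Add $r-r'$ to the coloring. On $\{r>0\}$ put $b=(r'/r,\eta x)$, with $\eta>0$ chosen so that $b$ has bounded components. In case ($\beta$) take $\eta=1$. In case ($\alpha$) use $b=(r'/r,(x-p)/r)$ instead, separately on each part where $r$ is a multiple of the distance to a center $p$.

Apply Proposition \ref{triv}(a),(b) to the family of colored sets $b(r^{-1}(s))$. For $v(s)$ outside a finite set and any real $C$, we get a color-preserving product structure on $\{s/C\le r\le Cs\}$. It is bi-Lipschitz in the coordinates $(r/s,b)$, and along its lines $|r\,db/dr|\lesssim\omega(r)$. Since $r'=rb_1$, it follows that $dr'/dr$ is positive and $\approx1$ along each line.

Take $C$ large. On each line, let $k_1$ send the point with $r=s'$ to the point with $r'=s'$, for $s/2\le s'\le2s$. Let it be the identity outside $(s/C,Cs)$ and affine in $r$ in between. Define $k_\tau$ by linear interpolation. All the stated properties follow, and by (C) they persist outside finitely many gaps.
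\end{proof}

Proposition \ref{triv}(a), applied to a coloring together with the distance to a variable point $x$, shows that the germs at $x$ are determined up to equivalence by a coloring of $x$. We always add this coloring in Lemma \ref{slide}, so that sliding preserves $d$. Adding indicator functions, we also preserve any given subsets, such as a boundary.

\begin{lemma}\label{zip}
Let $h\colon Z\to Z'$ be a homeomorphism of closed bounded sets, and let $r,r'\ge0$ be continuous functions on $Z,Z'$ with $r'\circ h\approx r$. Suppose that, for $s$ outside finitely many gaps, we have a definable family of isotopies from $h$ to maps $h^s$, supported in $\{s/C\le r\le Cs\}$, such that $r'\circ h^s-s$ has the sign of $r-s$.

Then, on $\{r>0\}$, the map $h$ is isotopic to a homeomorphism which equals $h^s$ on the level $r=s$, for all $s$ outside finitely many gaps. At each point and time this isotopy agrees with a stage of one of the given isotopies. It extends to $Z$ if their displacement tends to $0$ with $s$, and in particular if $\{r=0\}$ is finite.
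\end{lemma}

\begin{proof}
Enlarge the gaps so that $h^s$ is continuous in $s$ on each closed complementary interval, and so that the supports for different intervals are disjoint. For such an interval $[a,b]$, first deform $h$ to $h^a$. Then, for $a\le s\le b$, use the homeomorphism
$$x\mapsto\begin{cases}h^a(x),&r(x)\le a,\\ h^{r(x)}(x),&a\le r(x)\le s,\\ h^s(x),&r(x)\ge s.\end{cases}$$
For the interval $(0,b]$ use the same formula with $a=0$ and $h^0=h$.
\end{proof}

Applied to the sliding isotopies, Lemma \ref{zip} makes $h$ preserve $r$ outside finitely many gaps. We call this \emph{leveling} $h$. If $h$ is an equivalence and we are in case ($\alpha$), leveling is a Lipschitz isotopy. Indeed, Lemma \ref{speed}, applied to $h^s$ and its inverse rescaled by $1/s$, bounds their derivatives in $s$ outside finitely many gaps.

\begin{lemma}\label{cancel}
\begin{itemize}
\item[(a)] We have $d_{K\times F}((u,y),r)=1+d_F(y,r)$.
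\item[(b)] Let $\gamma$ be a definable path of diameter $\lesssim r_0$, along which $d(\cdot,r)$ is constant for each $r\lesssim r_0$. Then the germs of scale $r_0$ at its endpoints are equivalent.
\item[(c)] If the germs of $K\times F$ and $K\times F'$ at $(0,r)$ are equivalent, so are those of $F$ and $F'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Rescale so that $r=1$, and let $g\colon K\times F\to K^j\times G$ be an equivalence of germs at $0$, with $j$ maximal. By Proposition \ref{triv}(c), we have $d(\cdot,1)>j$ at nearby points $(w,y)$ with $y$ not infinitesimal. So the $G$-component $y(u)$ of $g(u,0)$ is infinitesimal.

Slide $g$ so that it preserves the boundary of a small cube $[-\delta,\delta]^m$. Near $(\delta,0)$ this boundary is a copy of $F$. Near the image point it is $\partial[-\delta,\delta]^j\times G$. Hence the germ of $F$ at $0$ is equivalent to that of $K^{j-1}\times G$ at $(0,y(\delta))$. This proves $d_F\ge j-1$. The other inequality is clear.

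(b) Let $r>0$ be the diameter of $\gamma$. We show by induction on the dimension that one endpoint can be moved to the other by a Lipschitz isotopy, with speed $\lesssim r$, supported in any given neighborhood of $\gamma$ of radius $\approx r$. Some point of $\gamma$ is at distance $\gtrsim r$ from the finite set of Proposition \ref{triv}(c). Hence $d(\cdot,r)\ge1$ along $\gamma$. By (C), we can cut $\gamma$ into finitely many subpaths, each well inside a product chart $K\times F$ of size $\approx r$. By (a), the induction hypothesis applies to the projection of such a subpath to $F$. Extend the resulting isotopy to the chart by cutting it off in $u$, and follow it by a cut-off translation in $u$.

(c) In the proof of (a), $d_G(\cdot,r)$ is constant along the path $y(u)$ for each $r\lesssim1$. By (b), the germs of $G$ at $y(\delta)$ and at $0$ are equivalent. Thus the germs of $F$ and $F'$ are both equivalent to that of $K^{j-1}\times G$ at $0$.
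\end{proof}

A path on which $v(\rho)$ is constant has diameter $\lesssim\rho$. So an isotopy $k_\tau$ of the identity is weak if and only if it preserves colors and $v(\rho)$, and the germs of scale $\rho(x)$ at $x$ and $k_\tau(x)$ are always equivalent. In particular, \emph{being a weak isotopy is a persistent property}.

\section{Slabs}\label{sec:slabs}

We use standard PL topology in dimensions at most $3$ \cite{Moi,E}. It applies to definable homeomorphisms and isotopies by the triangulation theorem, Hardt's theorem and the o-minimal Hauptvermutung \cite{Sh}. In these dimensions, compact real PL manifolds and compact real definable $C^2$ manifolds with corners are the same up to definable bi-Lipschitz homeomorphism, by smoothing and by Whitehead triangulation. We begin with constant colorings.

\begin{lemma}\label{plain}
\begin{itemize}
\item[(a)] Let $G$ be a finite real PL graph in a real PL surface, and let $g$ be a bi-Lipschitz embedding of a real neighborhood of $G$ in a real PL surface $S$. A Lipschitz isotopy of $S$, supported near $g(G)$, makes $g|_G$ real PL. It is stationary on any closed real part of $G$ near which $g|_G$ is already real PL.
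\item[(b)] A bi-Lipschitz homeomorphism of compact real PL surfaces, real PL on the boundary, is Lipschitz isotopic rel boundary to a real PL homeomorphism.
\item[(c)] Let $h$ be a homeomorphism of compact real PL manifolds of dimension $m\le3$ which is bi-Lipschitz on the boundary. There is a bi-Lipschitz homeomorphism with the same boundary values. For $m\le2$ it can be chosen isotopic to $h$ rel boundary.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Work in PL charts at a real point $p$. By Lemma \ref{speed}, the map
$$A_s(\theta)=(g(p+s\theta)-g(p))/s,\qquad|\theta|=1,$$
has $|s\,\partial_sA|$ less than any given positive real number for small $s$. Consider the cone $p+s\theta\mapsto g(p)+sA_\delta(\theta)$. Given positive real $\eta$ and $M$, and $\delta$ small, it differs from $g$ by at most $\eta(\delta-s)$ for $\delta/M\le s\le\delta$. So it satisfies the bi-Lipschitz inequalities for pairs of points of the $\delta$-disc with one point on its boundary. By homogeneity it is bi-Lipschitz. The Alexander trick gives a Lipschitz isotopy which replaces $g$ by this cone on the disc.

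Along an edge, the derivative of $g$ is bounded and piecewise monotone. Off finitely many real points it is infinitesimally close to a continuous real function. Make $g$ conical at these points and at the vertices. Then $g|_G$ is infinitesimally close, in the Lipschitz norm, to a real piecewise $C^1$ embedding. It is therefore within any small distance of a real PL embedding. Extending the difference with a small Lipschitz constant, chart by chart, gives the isotopy.

(b) Make the map a product on a collar. Apply (a) to the $1$-skeleton of a triangulation, and then the PL Schoenflies theorem and the Alexander trick on each triangle.

(c) The boundary map is Lipschitz isotopic to a real PL map, by (b) or by linear interpolation. Put this isotopy in a collar, and use the Hauptvermutung on the rest.
\end{proof}

In this section $J$ is a real interval $[-c,c]$ with a continuous coloring, whose canonical marking $\rho$ is comparable to $|y|$ outside an infinitesimal interval. We include $\rho$ in the coloring. An increasing weak self-equivalence of $J$ permutes the finitely many convex components of each color class and preserves their order. So it preserves each of them, and \emph{linear interpolation with the identity preserves colors}. In the same way, a weak self-equivalence of $\Sigma\times J$, with $\Sigma$ connected, which does not exchange the two sides preserves the product of $\Sigma$ with each such component.

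\begin{lemma}\label{strip}
Let $\Sigma$ be $[0,1]$ or a circle. Let $g$ be a weak self-equivalence of $\Sigma\times J$ which preserves each side $\Sigma\times\{\pm c\}$ with its orientation, and is the identity on $\partial\Sigma\times J$. Then $g$ is weakly isotopic to the identity rel $\partial\Sigma\times J$. If $g$ is bi-Lipschitz, the isotopy can be chosen Lipschitz.
\end{lemma}

\begin{proof}
When $\Sigma$ is a circle we work with a fixed lift of $g$ to the universal cover.

For the first assertion, level $g$ with respect to $\rho(y)$. Then $g(z,y)=(\theta_y(z),y)$ outside the interiors of finitely many layers, each of constant color. Extend $\theta_y$ across these layers by linear interpolation in $y$. The map $(z,y)\mapsto(\theta_y(z),y)$ is linearly isotopic to the identity. After composing $g$ with its inverse, we are left with rectangles or annuli of constant color, on whose boundary the lift of $g$ is the identity. There $g$ is isotopic to the identity rel boundary.

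Now let $g$ be bi-Lipschitz. We may assume that it is the identity near $\partial\Sigma\times J$. Choose a minimal set $c_0<\dots<c_l$, containing the ends of $J$, such that $\rho(y)\gtrsim\min_j|y-c_j|$. Any bi-Lipschitz homeomorphism preserving the lines $y=c_j$ preserves colors. By minimality, for $0<j<l$ the other points are at distance $\gg\rho(c_j)$ from $c_j$, and the band $|y-c_j|\lesssim\rho(c_j)$ has constant color.

We make $g$ the identity on these lines in turn. Suppose this is done for $c_0,\dots,c_{j-1}$. Put $\varepsilon=\rho(c_j)$, or $\varepsilon=0$ if $c_j$ is an end. Then $g(z,c_j)=(\theta_0(z),c_j+O(\varepsilon))$. For small $\kappa$, the function
$$\theta(z)=\max_{z'\le z}\bigl(\theta_0(z')+\kappa(z-z')\bigr)$$
is bi-Lipschitz and within $O(\varepsilon)$ of $\theta_0$. Let $\ell(y)$ be $0$ below $c_{j-1}$, $1$ above $c_j$, and affine in between; for $j=0$ take $\ell=1$. Since $|\theta(z)-z|\lesssim c_j-c_{j-1}$ for $j>0$, the shear
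$$(z,y)\mapsto\bigl(z+\ell(y)(\theta(z)-z),\,y\bigr)$$
is Lipschitz isotopic to the identity. Composing with its inverse, we may assume that $g$ moves the points of the line by $O(\varepsilon)$. If $\varepsilon=0$, this line is done.

Otherwise rescale by $1/\varepsilon$ and put $c_j=0$, so that $|g-\id|\lesssim1+|y|$. Fix a band $|y|\le W$ with $W$ real. By Lemma \ref{speed}, on this band $|\partial_z(g-\id)|$ is less than any given positive real number, except over finitely many $z$-intervals of bounded length. Call these intervals windows. Outside them, $Dg$ is close to a triangular matrix with diagonal $(1,p)$, where $p$ lies between positive constants depending only on the Lipschitz constants of $g^{\pm1}$. Such matrices lie in a convex set of uniformly invertible matrices containing the identity. Hence
$$g+\tau\lambda\cdot(\id-g)$$
is a Lipschitz isotopy whenever the cut-off function $\lambda$ is supported in the band off the windows and $|\nabla\lambda|\,|g-\id|$ is small. For large $W$ we can choose such a $\lambda$ equal to $1$ on the line outside larger windows, by letting it vary slowly in $z$ and in $\log(1+|y|)$. In each remaining window, Lemma \ref{plain}(a) and the PL Schoenflies theorem give an isotopy with bounded support which makes $g$ the identity on the line.

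It remains to treat a layer between consecutive lines. Rescale it to height $1$; then $g-\id$ is bounded. The same argument, with $\lambda$ depending only on $z$, makes $g$ the identity outside finitely many windows. In these we use the Alexander trick. If the layer is an annulus of bounded length, we use Lemma \ref{plain}(b) instead.
\end{proof}

\begin{definition}
A \emph{block} of dimension $m\in\{2,3\}$ is a set bi-Lipschitz homeomorphic to a compact orientable real PL $m$-manifold, with a continuous coloring and collared boundary, such that $d(x,1)\ge m-1$ everywhere.
\end{definition}

Identify a block $X$ with such a real manifold. Let $\Sigma$ be the set of real points with $d(x,1)=m-1$. In a chart $K^{m-1}\times J$ it is the standard part of $K^{m-1}\times0$, so $\Sigma$ is a real Lipschitz hypersurface. By Lemma \ref{cancel}(c), the germ of $J$ is constant along each component, up to equivalence and infinitesimal translation. The equivalences obtained there respect the local sides of $\Sigma$. If a component is one-sided, then $J$ has a self-equivalence exchanging its sides. This map has a fixed point, so $J$ can be chosen symmetric.

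\begin{lemma}\label{product}
For any such choice of $J$, each component of $\Sigma$ has a neighborhood equivalent to the $J$-bundle over it associated with the double cover of sides. For small $c$, the complement of the sets $\{|y|<c\}$ is bi-Lipschitz homeomorphic to a real PL manifold.
\end{lemma}

We call the sets $\{|y|\le c\}$ \emph{slabs}. A \emph{bundle map} between slabs is one which locally has the form $(z,y)\mapsto(\theta(z),y)$.

\begin{proof}
We construct an equivalence near the zero section whose standard part is the identity on $\Sigma$. We do this first on $\partial X$, extend it over a collar, and then extend it over finitely many charts in turn. Each extension has the following form. We have a real compact polyhedron $A\subset K^j$, $j\le2$, and an equivalence $g$ between neighborhoods of $A\times0$ in $K^j\times J$. It preserves sides, and its standard part is the identity on $K^j\times0$. We must extend its germ along $A\times0$ to a neighborhood of $K^j\times0$.

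Put $r=\max(\dist_\infty(z,A),|y|,\eta)$, with $\eta$ an infinitesimal large enough that $r\circ g\approx r$. After sliding, $g$ preserves $A_\delta\times[-\delta,\delta]$, where $A_\delta$ is a small polyhedral neighborhood of $A$. Its restriction to $\partial A_\delta\times J$ is Lipschitz isotopic to the identity near $\partial A_\delta\times0$. For $j=1$ this follows by linear interpolation, and for $j=2$ by sliding once more and using Lemma \ref{strip}. Use this isotopy on an outer collar of $A_\delta$, and the identity beyond it. Composing with a real bi-Lipschitz map of $K^j$ restores the condition on the standard part.

For the last assertion choose a real function $\varphi$, of class $C^2$ off $\Sigma$ and within a factor $2$ of $\dist(\cdot,\Sigma)$ \cite{Es}. For small $c$, the set $\{\varphi\ge c\}$ is a real $C^2$ manifold with corners. Extend $|y|$ by a constant away from $\Sigma$. Lemma \ref{slide}($\beta$), applied to $\max(|y|,\eta)$ and $\max(\varphi,\eta)$, identifies $\{|y|\ge c\}$ with this manifold.
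\end{proof}

\begin{proposition}\label{block}
Let $h\colon X\to Y$ be a weak equivalence of blocks which is bi-Lipschitz on $\partial X$. There is an equivalence equal to $h$ on $\partial X$. For $m=2$ it can be chosen weakly isotopic to $h$ rel $\partial X$.
\end{proposition}

\begin{proof}
We may change $h|_{\partial X}$ by a Lipschitz isotopy, since such an isotopy extends over a collar to a self-equivalence of $X$.

In a slab, $d(x,r)=m$ if and only if $r\lesssim\rho_J(y)$. So $h$ preserves $v(\rho_J(y))$, and hence the valuation of $\max(|y|,\eta)$ for a suitable infinitesimal $\eta$. Sliding gives a weak equivalence $h_1$ which takes slabs onto slabs. Consider two corresponding slabs $\Sigma\times J$ and $\Sigma'\times J'$, passing to double covers if they are one-sided, with their sides matched by $h_1$. Let $k(y)$ be the maximum of $y'$ on $h_1(\Sigma\times\{y\})$. Then $k$ is an increasing homeomorphism $J\to J'$ which preserves colors and markings. By Proposition \ref{H} in dimension one, $J$ and $J'$ are equivalent. By Lemma \ref{product} we may take $J'=J$.

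Return to $h$. Slide $h|_{\partial X}$ so that it takes slabs to slabs. Then make it a bundle map on them, by linear interpolation if $m=2$ and by Lemma \ref{strip} if $m=3$. These isotopies are Lipschitz and extend to $\partial X$. Now slide $h$ rel $\partial X$ so that it takes a union $N$ of thinner slabs onto the corresponding union $N'$.

If $m=2$, Lemma \ref{strip} gives a weak isotopy rel $\partial X$ which makes $h|_N$ a bi-Lipschitz bundle map. The components of the complement have constant color, and Lemma \ref{plain}(c) applies to them.

If $m=3$, the map $h|_N$ induces a homotopy equivalence $\Sigma\to\Sigma'$ which is a homeomorphism on the boundary. It is homotopic rel boundary to a homeomorphism $\theta$, which we take bi-Lipschitz by Lemma \ref{plain}(c). On the surface $|y|=c$, the map $h$ is homotopic rel boundary to a bundle map over $\theta$, and hence isotopic to it \cite{E}. Use this bundle map on $N$. On the boundary of the complement we now have a bi-Lipschitz map which extends to a homeomorphism. Apply Lemma \ref{plain}(c).
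\end{proof}

\section{Tubes and shells}\label{sec:tubes}

In the next two lemmas $F$ and $F'$ are unit $2$-discs with continuous colorings and collared boundaries. Their canonical markings $\rho$ and $\rho'$ are assumed to equal $|y|$ outside an infinitesimal disc. By Lemma \ref{cancel}(a), a weak equivalence between bundles with these fibers preserves $d_F(y,r)$, and hence $v(\rho(y))$.

\begin{lemma}\label{pinch}
Let $h\colon F\times[-1,1]\to F'\times[-1,1]$ be a weak equivalence which preserves the two ends and is bi-Lipschitz on the boundary. There is an equivalence with the same boundary values.
\end{lemma}

\begin{proof}
Let $g_\pm\colon F\to F'$ be the maps on the ends. Leveling them is a Lipschitz isotopy, which can be put in collars of the ends. So we may assume that $\rho'\circ g_\pm=\rho$ outside finitely many gaps. Put
$$P=\{(y,u):|u|\le\rho(y)\},$$
and define $P'$ in the same way. Above and below $P$, use the maps which cover $g_\pm$ and are affine in $u$. They are bi-Lipschitz, because $1-\rho$ and $1-\rho'\circ g_\pm$ are Lipschitz and comparable to $\dist(y,\partial F)$.

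The map $(y,u)\mapsto(y,\rho(y)u)$ takes the cylinder onto $P$. It collapses only the segments over the finitely many zeros of $\rho$, and $h$ takes these segments to such segments. So $h$ induces a homeomorphism $\bar h\colon P\to P'$, with the required bi-Lipschitz boundary values. It preserves the colors, $v(\rho)$ and $d_F$. Weak isotopies in $P$ are understood with respect to these data, which are pulled back from $F$.

Let $v(s)$ be outside a finite set. A component of the level $\rho=s$ in $P$, rescaled by $1/s$, is the product of a colored circle with an interval. It is a $2$-dimensional block with a product neighborhood. Slide $\bar h$ rel $\partial P$ so that it preserves this level. By Proposition \ref{block}, a further weak isotopy rel $\partial P$ makes it bi-Lipschitz on the level. By (C) and Lemma \ref{zip}, we may assume that $\bar h$ takes levels to levels by uniformly bi-Lipschitz maps outside finitely many gaps. By Lemma \ref{speed}, after enlarging the gaps, it is bi-Lipschitz on each component of this part of $P$.

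Over a gap $[a,a']$, a component of $P$ rescaled by $1/a$ is equivalent to $S\times[-1,1]$. Here $S$ is a disc with holes on which $d(\cdot,1)\ge1$. So the component is a $3$-dimensional block, and Proposition \ref{block} applies again.

We obtain a color-preserving homeomorphism of the cylinders which is bi-Lipschitz on each of finitely many closed definable pieces. The cylinders are convex, so it is bi-Lipschitz.
\end{proof}

\begin{lemma}\label{closed}
Let $T$ and $T'$ be mapping tori of orientation-preserving self-equivalences of $F$ and $F'$. For any weak equivalence $h\colon T\to T'$ there is a fiber-preserving weak equivalence whose restriction to $\partial T$ is weakly isotopic to that of $h$.
\end{lemma}

\begin{proof}
Let $\pi,\pi'$ be the projections to the circle, oriented so that $\pi'\circ h$ is homotopic to $\pi$. Lift $\pi'\circ h-\pi$ to a continuous function $\Delta\colon T\to K$. We continue $\Delta$ along every isotopy, and aim at $\Delta=0$.

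Level the monodromies, which does not change the mapping tori up to equivalence. By interpolation over the gaps, $\rho$ then defines a function $r$ on $T$, and likewise on $T'$. Its levels outside the gaps are unions of tori fibered by colored circles. Over a gap we have bundles whose rescaled fibers are $2$-dimensional blocks. On both kinds of pieces we follow the proof of Proposition \ref{block}. By sliding and Lemma \ref{strip}, we may assume that the monodromy of a piece is a bundle map on the slabs of its fiber. The slabs of the piece are then $J$-bundles over a manifold $\Sigma$ through which $\pi$ factors.

On a torus, that proof gives a weak isotopy to a map which is a bundle map on the slabs. An isotopy of the circles $\Sigma$ makes $\Delta=0$ on the slabs. An isotopy of the remaining annuli rel boundary, or of the whole torus if there are no slabs, makes $\Delta=0$ everywhere. Apply this to $\partial T$ and, by (C) and Lemma \ref{zip}, to all levels outside finitely many gaps. Near the circles $r=0$ the resulting map preserves $r$ and the fibers, so it extends continuously to these circles.

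On a piece over a gap we now have $\Delta=0$ on the boundary. Linear interpolation along the fiber circles makes $h$ a bundle map on the slabs of the boundary, and keeps $\Delta=0$. The components of $\Sigma$ are annuli, M\"obius bands or tori fibered over the circle. So the homeomorphism $\theta$ and the isotopy on $|y|=c$, in the proof of Proposition \ref{block}, can be chosen to give $\Delta=0$.

What remains is a homeomorphism between surface bundles of constant color, with $\Delta=0$ on their nonempty boundaries. In the infinite cyclic cover we see that the image of a fiber is homotopic rel boundary to a fiber. By Waldhausen's theorems \cite[Corollary 5.5 and Lemma 3.5]{W}, it is isotopic to that fiber rel boundary, and the homeomorphism of the complementary products can then be made level-preserving rel boundary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{H}]
Let $h\colon X\to Y$ be the weak equivalence. For discs, first make $h$ bi-Lipschitz on the boundary, by induction and a collar.

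\smallskip
\emph{Shells.} For $v(s)$ outside a finite set, the levels $\rho=s$ are disjoint unions of round $(m-1)$-spheres of radii $\approx s$, with Lipschitz product neighborhoods. After sliding, $h$ takes level to level. By Lemma \ref{cancel}(a), it is a weak equivalence of the rescaled spheres for their canonical markings. By induction it is weakly isotopic to an equivalence, and this isotopy extends to the product neighborhood.

By (C) and Lemma \ref{zip}, after a weak isotopy $h$ takes levels to levels by uniformly bi-Lipschitz maps outside finitely many gaps. By Lemma \ref{speed}, after enlarging the gaps, $h$ is bi-Lipschitz on each component of this part of $X$.

It remains to treat, rel boundary, the components over the gaps. After rescaling, each is a sphere or a ball with finitely many disjoint round balls removed. It is bi-Lipschitz homeomorphic to a real PL manifold, its boundary is collared, and $d(x,1)\ge1$ everywhere. For $m=1$ it has constant color. For $m=2$ it is a block. These cases follow from Lemma \ref{plain}(c) and Proposition \ref{block}.

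\smallskip
\emph{Tubes.} Let $m=3$, and let $X$ and $Y$ now denote two corresponding components. Let $L$ be the set of real points of $X$ with $d(x,1)=1$. In a chart $K\times F$ it is the standard part of the axis, by Proposition \ref{triv}(c) and Lemma \ref{cancel}(a). So $L$ is a compact real curve, made of circles and of arcs ending on $\partial X$.

Cover a component of $L$ by finitely many such charts, beginning and ending with the collar if it is an arc. The proof of Lemma \ref{cancel}(a) shows that, after sliding, two consecutive charts have a common cross-section near $L$. Cut them there and concatenate. We obtain a neighborhood of the component equivalent to $F\times[-1,1]$, or to a mapping torus whose monodromy we level.

The canonical marking of $F$ defines a function $r$ on this neighborhood, as in Lemma \ref{closed}. Extend it by a constant to $X$, and define $r'$ on $Y$ in the same way. Then $r'\circ h\approx r$. Level $h|_{\partial X}$ by a Lipschitz isotopy. Then slide $h$ rel $\partial X$ so that it takes the \emph{tubes} $\{r\le c\}$ onto the tubes $\{r'\le c\}$, for a small $c$.

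On a closed tube, Lemma \ref{closed} lets us assume that $h$ preserves fibers. By the case $m=2$, we may assume that it is bi-Lipschitz on one fiber, and we cut the tube along that fiber. Every tube is now a cylinder, and $h$ is bi-Lipschitz on its ends. Its side $\partial F\times[-1,1]$ is a $2$-dimensional block. By Proposition \ref{block}, a weak isotopy rel ends makes $h$ bi-Lipschitz on the side as well. All these isotopies extend to $X$ through product neighborhoods.

Now apply Lemma \ref{pinch} to each tube. The closure of the complement of the tubes satisfies $d(x,1)\ge2$. It is bi-Lipschitz homeomorphic to a real PL manifold, by the last argument in Lemma \ref{product} with $L$ in place of $\Sigma$. Its boundary is collared, since near a corner it is the product of a colored circle with a quadrant. So it is a block, and Proposition \ref{block} applies.

The maps constructed on the finitely many pieces agree on their boundaries, and together they form the required equivalence.
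\end{proof}

\section{Reduction to finite data}\label{sec:finite}

Choose an $\F$-linear section of $v\colon K_{>0}\to\Gamma$. Reading linear conditions as monomial ones, we lift a semilinear set $Q\subset\Gamma^N$ to a definable set $\widehat Q\subset K_{>0}^N$, and a semilinear map $p$ to a definable map $\widehat p$. If $Q$ is closed and $p$ is continuous on $Q$, then $v(\widehat Q)=Q$ and $v\circ\widehat p=p\circ v$.

\begin{lemma}\label{trop}
\begin{itemize}
\item[(a)] Let $Q$ be closed. A semilinear subset of $Q$ whose preimage in $\widehat Q$ is persistent is closed.
\item[(b)] For a continuous semilinear function $b$ on a semilinear set $A\subset\Gamma^N$, there is a positive continuous definable function $\beta$ on $K_{>0}^N$ with $v\beta(x)=b(vx)$ whenever $vx\in A$.
\item[(c)] Let $\Theta$ be a function on $S^m$, with values in any set, which is determined by a coloring and is constant on all balls of some fixed radius in $K_{>0}$. There are a closed bounded semilinear set $Q$ and a definable homeomorphism $\psi\colon\widehat Q\to S^m$ such that $\Theta\circ\psi$ factors through $v$.
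\item[(d)] Suppose that a property of $s\in K^a$ depends only on a real coloring $c(s)$. Suppose that every $s$ has a \emph{certificate}: a formula of the valued field with real parameters, true at $s$, on whose solution set the property is constant. Then the property is constructible.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A point $q$ of the closure is the end of a segment $q+\lambda u$, $0<\lambda\le\lambda_0$, contained in the set, with $u\in\F^N$. The points $\widehat q\,s^u$ lie in the preimage for all sufficiently large infinitesimals $s$. By (C) they do for small $s$, and then their valuation is $q$.

(b) Decompose $A$ into cells $\tau$ on which $b$ is an affine function $b_\tau$. Let $D_\tau$ be the distance to the closure of $\tau$ in the maximum norm. Take the average of the monomials $\widehat b_\tau$ with weights $\max(0,2\widehat D_\tau-\max_{\tau'}\widehat D_{\tau'})$. If $vx\in A$, the weight of $\tau$ vanishes unless $vx$ is in the closure of $\tau$, and in that case $b_\tau(vx)=b(vx)$.

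(c) After stereographic projection, $\Theta$ is constant for $|x|>R$. Apply Proposition \ref{triv}(d). Replacing $\Psi$ by a close enough homeomorphism does not change $\Theta\circ\Psi$. Cut $B$ into cubes of side $1/2$. Parameterize each edge affinely by $x\in[\eta,1]$, with $x=\eta$ at the integer end. The distance to that end differs from $x/2$ by at most $\eta$. By uniform continuity, if $\eta>0$ is close enough to $0$, then $\Theta\circ\Psi$ depends on each cube only on the $v(x_i)$. Concatenating these coordinates multiplicatively identifies $B$ with the lift of a box in $\Gamma^m$. Regard this box as one face of the boundary $Q$ of a box in $\Gamma^{m+1}$, and send the other faces to the complementary ball.

(d) The image under $c$ of the solution set of a certificate is semilinear, and the property is constant over it. These images cover $c(K^a)$. The ordered vector space $\Gamma$ is saturated along with $K$, so finitely many of them suffice.
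\end{proof}

Parameters from $K$ can be treated as further variables, so below all families are real.

\begin{lemma}\label{pattern}
Let $\Phi_s,\Phi'_s\colon S^m\to K_{>0}^k$ be definable families of continuous maps. The existence of a definable homeomorphism $h$ with $v\Phi'_s\circ h=v\Phi_s$ is a constructible property of $s$.
\end{lemma}

\begin{proof}
We use Lemma \ref{trop}(d). The property depends only on a coloring of $s$, by Proposition \ref{triv}(a). When $h$ exists, a formula for it gives a certificate.

Let $\ell_1,\dots,\ell_l$ be positive continuous functions on a box containing both images, such that $v\ell_j(y)$ depends only on $vy$. For small $\delta_1,\dots,\delta_l$, chosen in this order, call the partition of $S^m$ by the signs of the $\ell_j\circ\Phi-\delta_j$ the \emph{pattern} of $\Phi$. If $h$ exists, then $l$ successive slidings, each preserving the earlier signs, show that the patterns of $\Phi$ and $\Phi'$ are homeomorphic. By Hardt's theorem, the latter is a constructible condition. So it suffices to find, for given $\Phi$ and $\Phi'$, functions $\ell_j$ for which the converse holds. A failure of this condition is then a certificate.

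By Lemma \ref{trop}(c),(a), we may replace $\Phi$ and $\Phi'$ by the lifts of continuous semilinear maps $p\colon Q\to E$ and $p'\colon Q'\to E$, where $E\subset\Gamma^k$ is a box containing their images in its interior. As just shown, this does not change the patterns. Let $\gamma_1,\dots,\gamma_a>0$ be an $\F$-basis for the constants in these data. Treating the $\gamma_i$ as variables, we view $E$ and the graphs of $p,p'$ as slices of finite unions of polyhedral cones over $\F$. Triangulate these cones so that the projections are simplicial and take generators to generators.

A point of a lifted simplicial cone has multiplicative coordinates in $(0,1]$, one for each generator. In these coordinates $\widehat p$ and $\widehat p\,'$ have the form
$$y_w=\prod_{i\mapsto w}x_i.$$
We take the functions $y_w$, extended by $1$ off the cones containing $w$, as the $\ell_j$.

Over an open cell of $\widehat E$, a point of a cone is determined by its image $y$ and, for each $w$ with $y_w<1$, the ratios of the numbers $1-x_i$ with $i\mapsto w$. These ratios can be prescribed freely. Let $\lambda\colon\widehat E\to\widehat E$ be a continuous map taking each open cell into itself. Keeping the ratios defines a continuous lift $x\mapsto x^\flat$ of $\lambda$. The map $x\mapsto(\widehat p(x),x^\flat)$ identifies $\widehat Q$ with $\{(y,x'):\lambda(y)=\widehat p(x')\}$. The same holds for $\widehat Q'$.

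Since the $\gamma_i$ are independent, the slice is transverse to all cones. So the cells of $\widehat E$ are simple polytopes in multiplicative coordinates, with facets $y_w=1$. The hypersurfaces $y_w=\delta_w$ are parallel to the facets, and closer to them than any vertex off the facet. The standard cubical subdivision of simple polytopes therefore identifies $\widehat E$ with a union of faces of a unit cube, with coordinates $z_w$. Under this identification $y_w=\delta_w$ becomes $z_w=1/2$, and the open cell of a point is determined by its nonzero coordinates.

Fix $\eta\in(0,1)$ in $K$. Each $z\in[0,1]$ is uniquely $(1-\eta)a+\eta b$, where $a,b\in[0,1]$, with $a=0$ if $b<1/2$ and $a=1$ if $b>1/2$. Apply this to each coordinate and put $\lambda(z)=b$. Then $\widehat Q$ is identified with the set of pairs $(a,x^\flat)$, and the conditions on $a$ depend only on the part of the pattern containing $x^\flat$. So a homeomorphism $H$ of patterns defines a homeomorphism $(a,x^\flat)\mapsto(a,Hx^\flat)$ from $\widehat Q$ to $\widehat Q'$. It changes each $z_w$ by at most $\eta$. By uniform continuity it preserves valuations when $\eta$ is close enough to $0$.
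\end{proof}

We cannot apply Lemma \ref{pattern} directly to the widths, because they need not be the valuations of continuous functions. For example, color $K^2$ by $\min(1,|x|+|y|/t)$. At the scale $t$, the germ at $(x,0)$ is nonconstant exactly when $x$ is infinitesimal. The next proof deals with such jumps.

\begin{proof}[Proof of Proposition \ref{Dm}]
\emph{Step 1: types.} First let $X$ and $Y$ be $m$-spheres with positive continuous colorings and positive markings, varying in a definable family. For $x,x'\in X\sqcup Y$, write $x\sim x'$ if $\rho(x)\approx\rho(x')$ and the germs of scale $\rho(x)$ at $x$ and $x'$ are equivalent. Call the classes \emph{types}. This relation is persistent. By (C), there is a definable family of product charts $K\times F_x$ for these germs. So $\sim$ is constructible, by Lemma \ref{cancel}(c) and induction.

A type-preserving homeomorphism $X\to Y$ is a weak equivalence. By Proposition \ref{H}, one exists if and only if there is an equivalence preserving $v(\rho)$. We show that this condition is constructible. By Proposition \ref{triv}(a) and Lemma \ref{trop}(d), it suffices to find a certificate when it fails.

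\smallskip
\emph{Step 2: continuous invariants of types.} By positivity, all points of any ball of some fixed radius have the same type. By Lemma \ref{trop}(c),(a), we may identify $X\sqcup Y$ with a set $\widehat Q\subset(0,1]^N$ so that $\sim$ comes from a closed semilinear equivalence relation on $Q$. Let $\sigma(q)$ be the lexicographically least point of the class of $q$.

Put $Q_1=Q$. Let $Q_{i+1}$ be the union of the classes meeting the closure of $\overline{\sigma(Q_i)}\setminus\sigma(Q_i)$. These sets are closed and decreasing, and $\dim\sigma(Q_{i+1})<\dim\sigma(Q_i)$. So they are eventually empty. Any limit value of $\sigma|_{Q_i}$ at $q$ is equivalent to $q$. If $q\notin Q_{i+1}$, such a value lies in $\sigma(Q_i)$ and therefore equals $\sigma(q)$. Thus $\sigma$ is continuous on $Q_i\setminus Q_{i+1}$. The function $\dist(\sigma(q),Q_{i+1})$ is continuous on $Q_i$ and vanishes exactly on $Q_{i+1}$. We take it to be a positive constant if $Q_{i+1}$ is empty.

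Lift this function and $\sigma|_{Q_i\setminus Q_{i+1}}$ by Lemma \ref{trop}(b), and truncate at $1$. We get continuous maps $\beta_i$ and $\sigma_i$ on $\widehat Q$, with values in $(0,1]$ and $(0,1]^N$. Put $Z_i=\{x:\beta_j(x)\approx1\text{ for }j<i\}$, which is the preimage of $Q_i$. Then:

\smallskip
\noindent$(*)$ If $x\in Z_i$ and $x'\sim x$, then $x'\in Z_i$ and $\beta_i(x')\approx\beta_i(x)$. If also $\beta_i(x)\ll1$, then $v\sigma_i(x')=v\sigma_i(x)$.
\smallskip

For small $\delta_1,\delta_2,\dots$, chosen in this order, put
$$E_i=\{\beta_j\ge\delta_j/2\text{ for }j<i\},\qquad e_i=\max\bigl(0,\ \beta_i-\delta_i,\ \max_{j<i}(\delta_j-\beta_j)\bigr).$$
Let $\eta>0$ be an infinitesimal lower bound for all components of the $\sigma_i$. Let $\Phi_\delta$ be the positive continuous map whose components are the functions $e_i+\eta$ and the sums of $e_i$ with each component of $\sigma_i$. We claim that a type-preserving homeomorphism exists if and only if, for all small $\delta_1,\delta_2,\dots$, some homeomorphism $X\to Y$ preserves $v\Phi_\delta$. The ``only if'' part will use only $(*)$.

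\smallskip
\emph{Step 3: proof of the claim.} Let $h$ preserve types. We modify it for $i=1,2,\dots$ in turn. By $(*)$ and (C), it preserves $v\sigma_i$ on $E_i\cap\{\beta_i\le\delta\}$ for small $\delta$. Choose a continuous cut-off function $\theta$ equal to $1$ on $E_i$ and supported in $Z_i$. Then
$$r=\beta_i\qquad\text{and}\qquad r'=\theta\cdot(\beta_i\circ h)+(1-\theta)\beta_i$$
are comparable on $X$. Slide at a small level $\delta_i$, preserving the types, the colors of the $\sigma_j$, the set $E_i$, and all sets and colors used in earlier steps. Afterwards $h$ preserves the color of $\beta_i-\delta_i$ on $E_i$, and $v\sigma_i$ on $E_i\cap\{\beta_i\le2\delta_i\}$.

The final map preserves $v\Phi_\delta$. Indeed, if $e_i(x)\ll1$, then $x\in E_i\cap\{\beta_i\le2\delta_i\}$, so both $ve_i$ and $v\sigma_i$ are preserved. Otherwise take the least $j\le i$ whose term in $e_i(x)$ is positive and not infinitesimal. Then $x\in E_j$, so $e_i(hx)\approx e_i(x)\approx1$.

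Conversely, let $h$ preserve $v\Phi_\delta$. Every $x\in Z_i$ with $\beta_i(x)\ll1$ has the type of a point of $\widehat Q$ with valuation $v\sigma_i(x)$. This property is persistent, so it holds on $E_i\cap\{\beta_i\le2\delta_i\}$ for small $\delta_i$. Given $x\in X$, choose $i$ with $e_i(x)=0$. Then $e_i(hx)\lesssim\eta$. So $x$ and $hx$ both lie in this set, and $v\sigma_i(hx)=v\sigma_i(x)$. Hence $hx\sim x$, and the claim is proved.

By Lemma \ref{pattern} we obtain the required certificate. It says that some maps $\beta_i,\sigma_i$ from given definable families satisfy $(*)$, and that the condition on $\Phi_\delta$ fails.

\smallskip
\emph{Step 4: removing the assumptions.} Let $X,Y$ be positive but unmarked. Let $P_X,P_Y$ be finite sets given by Proposition \ref{triv}(c) in stereographic charts. An equivalence $g$ preserves the valuations of the markings with centers $P_X\cup g^{-1}(P_Y)$ and $g(P_X)\cup P_Y$, where all $a_i$ equal a radius below which the coloring functions vary by a factor at most $2$. The number of centers is bounded, so such markings form a definable family. Quantifying over it, we see that equivalence is constructible.

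For general continuous colorings, replace each function $\varphi$ by the pair $\max(\pm\varphi,0)+\varepsilon$. An equivalence of the original spheres is an equivalence of the new ones for every $\varepsilon>0$. Conversely, if the new ones are equivalent for every $\varepsilon>0$, then (C) gives a definable family of equivalences with uniform constants. Its limit as $\varepsilon\to0$ is an equivalence of the original spheres. So equivalence of spheres is constructible.

By sliding, two germs at $(0,1)$ are equivalent if and only if, for all small $\delta$, the doubles of their $\delta$-balls are equivalent, each double being colored also by the distance to one center. So equivalence of germs is constructible.

Finally, let $P$ be the finite set of Proposition \ref{triv}(c). For $j\ge1$, we have $d(x,r)\ge j$ if and only if the germ at $(x,r)$ is equivalent to a germ at some $(x',r)$, with $r\lesssim\dist(x',P)$, whose cross-section has $d\ge j-1$. By induction this is constructible. For $p_i\in P$, the set of $r\lesssim1$ with $d(p_i,r)\ge1$ is also persistent. By Lemma \ref{trop}(a) it has the form $\{r\lesssim a_i\}$, with $0\le a_i\le1$. Then $d(x,r)=0$ if and only if $\max(|x-p_i|,a_i)\ll r$ for some $i$. So these $p_i$ and $a_i$ define a canonical marking.
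\end{proof}

\begin{proof}[Proof of Theorem \ref{algorithm}]
In the semialgebraic case, the preceding arguments work with real algebraic parameters, and the theory of real closed valued fields is decidable \cite{CD}. The families given by Proposition \ref{triv} and by (C) can be found by enumeration, since their required properties are first-order. In each use of Lemma \ref{trop}(d), we enumerate certificates until their images cover $c(K^a)$.

The only remaining step is to decide which pieces of a Hardt partition carry homeomorphic patterns in Lemma \ref{pattern}. After triangulating one fiber over each piece, this amounts to finitely many PL homeomorphism problems for tuples of subpolyhedra of $S^m$. For $m\le2$ these are decidable, by comparing embedded graphs. We thus compute a formula saying that the links of $f$ and $g$ are equivalent, and evaluate it at a positive infinitesimal $t$.

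Conversely, two tuples of subpolyhedra of $S^3$ are PL homeomorphic if and only if the distance functions to their cones are Lipschitz contact equivalent. One direction follows by coning. The other follows from Theorem \ref{main} and the Hauptvermutung.
\end{proof}

\section{Examples}

\begin{example}
Start from a plane in $\R^4$ and a ray $\gamma_0$ in it. In each circle of radius $t$, tie a copy of a fixed nontrivial polygonal knot of size $t^\beta$ at the point $\gamma_0(t)$, where $\beta>1$. This gives a microknot as in \cite{BDMS}. A germ containing the whole knot is not a product, while at the scale $t^\beta$ and below the link is locally flat. So $\mu_1(\gamma)=\min(\tord(\gamma,\gamma_0),\beta)$. The straight cone over the same knot has the same topology and the same outer Lipschitz type, but it has $\mu_1=1$ on every arc.
\end{example}

\begin{example}\label{high}
Theorem \ref{main} fails for large $n$. Milnor \cite{Mi} showed that $M_1=L(7,1)\times S^4$ and $M_2=L(7,2)\times S^4$ are $h$-cobordant, and are distinguished by Reidemeister torsion. So they are not PL homeomorphic. By the $s$-cobordism theorem, $S^1\times M_1$ and $S^1\times M_2$ are PL homeomorphic, compatibly with the projections to $S^1$ up to homotopy. Embed the $M_i$ as polyhedra in $\R^k$. For large $k$, general position gives a compactly supported PL homeomorphism $\Theta$ of $S^1\times\R^k$ taking $S^1\times M_1$ to $S^1\times M_2$. Put
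$$X_i=\{(tz,t^2w):t\ge0,\ z\in S^1,\ w\in M_i\}\subset\R^2\times\R^k,\qquad f_i=\dist(\cdot,X_i).$$

On an arc of order $q$, the number of trivial directions at the scale $t^\beta$ is $k+1$ if $\beta\ge q$. It is $8$ if $2\le\beta<q$, and $1$ if $\beta<\min(2,q)$. So the widths are the same functions of $q$ for $f_1$ and $f_2$. Applying $\Theta$ in the coordinates $(z,w)$, followed by a radial correction, gives a semialgebraic homeomorphism which preserves $|x|$ and $q$. Thus the pizzas are equivalent.

Suppose that the germs were Lipschitz contact equivalent. Then their links would be equivalent, and Lemma \ref{cancel}(c) would give an equivalence of the cross-sections to the circle. It would restrict to a definable homeomorphism $M_1\to M_2$, contrary to the o-minimal Hauptvermutung \cite{Sh}.
\end{example}

\end{document}
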